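# Convergence of the Yamabe flow on singular Einstein spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the normalized Yamabe flow converges exponentially, for arbitrary initial energy and in every dimension $n\ge 3$, in the conformal class of any positive Einstein metric on a compact stratified space with cone angles at most $2\pi$. This covers Einstein edge metrics, Einstein orbifolds and Kähler–Einstein edge metrics, and it is a special case of a theorem on $\mathrm{RCD}(N-1,N)$ spaces. The proof rests on a new monotonicity formula: a subcritical Sobolev quotient decreases along the flow. No positive mass theorem and no analysis of bubbles is needed, and the resulting two-sided bounds do not depend on the space. The same formula yields convergence from large data on almost Einstein spaces. It also gives a polynomial bound on concentration in all nonnegative conformal classes with bounded Ricci curvature and cone angles at most $2\pi$.

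**Contents.** 1. Introduction and statement of the main results. 2. Review of the singular geometry. 3. Obata identities on singular spaces. 4. Long-time existence of the flow. 5. The monotonicity formula and uniform estimates. 6. Convergence in Einstein classes. 7. Conformal classes that are not Einstein.

## 1. Introduction and statement of the main results

Hamilton's normalized Yamabe flow deforms a metric by
$$\partial_t g(t)=\big(\overline{\operatorname{scal}}(g(t))-\operatorname{scal}(g(t))\big)\,g(t),\tag{1.1}$$
where the bar denotes the average. On a closed manifold its convergence is elementary when the Yamabe constant is nonpositive. In the positive case the volume may concentrate in bubbles, and this has to be excluded. Ye [Ye] did so for locally conformally flat metrics by moving planes. Schwetlick and Struwe [SS] treated a range of energies. Brendle [Br1, Br2] treated arbitrary energy, using a bubble decomposition, delicate test functions and the positive mass theorem, for which see [BW].

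Bahuaud and Vertman [BV] proved long-time existence and convergence for incomplete edge metrics of negative scalar curvature. In the positive case, Lye and Vertman [LV] obtained long-time existence on stratified spaces. Carron, Lye and Vertman [CLV] proved a concentration–compactness dichotomy and deduced convergence results under a low-energy condition. Some hypothesis is needed, because Viaclovsky [Vi] found orbifold conformal classes without any metric of constant scalar curvature. In particular, the positive mass argument does not carry over.

The main singular spaces on which the positive Yamabe problem is known to be solvable are the Einstein stratified spaces studied by Mondello [Mo1, Mo2]. They include the Kähler–Einstein edge metrics of Jeffres, Mazzeo and Rubinstein [JMR] on Fano manifolds. In this paper we prove convergence at arbitrary energy in all these conformal classes. Our argument uses only the Bochner inequality and heat kernel bounds, so we work on RCD spaces, where the singular set need not have any stratified structure.

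### 1.1. Statement of the main results

Throughout, $N>2$ is real and $(X,d,\mathfrak m)$ is a compact $\mathrm{RCD}(K,N)$ space with $\mathfrak m(X)=1$ and full support. We write $\Delta\le0$ for its Laplacian and $\lambda_1$ for the first nonzero eigenvalue of $-\Delta$. We fix a function $S\in L^\infty$, which plays the role of the scalar curvature, and set
$$p=\frac{N+2}{N-2},\qquad V=\frac{N-2}{4(N-1)}S,\qquad L=-\Delta+V .$$
We always assume $L\ge0$, that is, the Yamabe constant is nonnegative. The flow is
$$u^{p-1}\partial_tu=-Lu+r(t)u^p,\qquad r(t)=\frac{\int uLu}{\int u^{p+1}},\qquad u(0)=u_0 .\tag{1.2}$$
If $g$ is a Riemannian metric of dimension $N$ and $S=\operatorname{scal}(g)$, this is (1.1) for $g(t)=u^{4/(N-2)}g$, with time rescaled by the factor $N-1$.

An *initial datum of size $\Lambda$* is a function $u_0\in W^{1,2}$ with
$$\int u_0^{p+1}=1,\qquad \Lambda^{-1}\le u_0\le\Lambda,\qquad \|\nabla u_0\|_2\le\Lambda .$$
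The number $\Lambda\geq1$ is arbitrary. Each such datum generates a unique global solution (Proposition 4.2).

We call $(X,S)$ *Einstein* if $X$ is $\mathrm{RCD}(N-1,N)$ and $S\equiv N(N-1)$. For a smooth metric of dimension $N$ this means $\operatorname{Ric}=(N-1)g$. Our starting point is the following observation.

**Theorem 1.1.** *Let $(X,S)$ be Einstein, let $u$ solve (1.2), and put $w=u^{\frac{N-1}{N-2}}$. Then*
$$Q(t)=\frac N2\cdot\frac{\frac{4}{(N-1)^2}\|\nabla w\|_2^2+\|w\|_2^2}{\|w\|^2_{2(N+1)/(N-1)}}$$
*is nonincreasing. If $u_0$ has size $\Lambda$, then $C^{-1}\le u\le C$ on $X\times[0,\infty)$, where $C$ depends only on $N$ and $\Lambda$.*

The exponent in $Q$ is critical in dimension $N+1$, hence subcritical on $X$. On a bubble of scale $\varepsilon$ the quotient is of order $\varepsilon^{-2/(N+1)}$, so its monotonicity forbids concentration. The constant $C$ does not depend on the volume or the injectivity radius. To our knowledge this is new for smooth Einstein manifolds as well.

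Our main result is the following.

**Theorem 1.2.** *Let $(X,S)$ be Einstein. For every initial datum there are $u_\infty$ and $C,c>0$ such that*
$$\|u(t)-u_\infty\|_\infty+\|u(t)-u_\infty\|_{W^{1,2}}\le Ce^{-ct}.$$
*The limit solves $Lu_\infty=\frac{N(N-2)}4u_\infty^p$ and has the form*
$$u_\infty=(a+\psi)^{-\frac{N-2}2},\qquad a\in\mathbb R,\quad\Delta\psi=-N\psi .$$
*Unless $X$ is a spherical suspension, $u_\infty\equiv1$. If $\lambda_1\ge N+\eta$ with $\eta>0$, then $C$ and $c$ depend only on $N$, $\eta$ and the size of $u_0$.*

**Corollary 1.3.** *Let $(X,g)$ be a compact stratified space of dimension $n\ge3$ with an iterated edge metric. Assume that $\operatorname{Ric}(g)=(n-1)g$ on the regular set and that the cone angles along the codimension two stratum are at most $2\pi$. Then, for every initial datum, the normalized Yamabe flow converges exponentially to an Einstein metric. The conformal factor converges uniformly on $X$ and smoothly on compact subsets of the regular set.*

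The angle condition cannot be dropped (Remark 6.2). Theorem 1.2 also applies to noncollapsed Gromov–Hausdorff limits of positive Einstein manifolds, and to the positive singular Kähler–Einstein metrics known to define RCD spaces [Sz, FGS, dBS].

The monotonicity formula has an error term when $(X,S)$ is not Einstein. Controlling this term gives two further results. The first concerns Ricci-pinched spaces.

**Theorem 1.4.** *Given $N$, $\Lambda$ and $\eta>0$, there is $\delta>0$ with the following property. Suppose that $X$ is $\mathrm{RCD}(N-1,N)$, that $\lambda_1\ge N+\eta$, and that $|S-N(N-1)|\le\delta$. Then every flow with initial datum of size $\Lambda$ converges exponentially, in $L^\infty$ and $W^{1,2}$, to a positive solution of $Lu_\infty=r_\infty u_\infty^p$.*

The second needs no pinching. It applies to every stratified space with bounded Ricci curvature, cone angles at most $2\pi$ and nonnegative Yamabe constant, including Viaclovsky's examples. The maximum principle alone gives only an exponential bound there.

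**Theorem 1.5.** *Let $N\ge3$, let $K\in\mathbb R$ and $S\in L^\infty$ be arbitrary, and assume $L\ge0$. Then*
$$\|u(t)\|_\infty\le C(1+t)^{\frac{N-2}2},\qquad\text{that is,}\qquad g(t)\le C(1+t)^2g .$$
*Here $C$ depends only on $K$, $N$, $\operatorname{diam}X$, $\|S\|_\infty$ and the size of $u_0$.*

We do not characterize the non-Einstein classes in which all flows converge.

After reviewing the setting in §2, we prove Theorem 1.2 in four steps.

1. In §3 we express the Bochner inequality as a family of Obata identities that involve only $\Delta v$ and $\nabla v$.
2. In §4 we construct the flow and show that one supercritical integral of $u$ controls $u$ from above and below.
3. In §5 we differentiate $Q$. The derivative is a variance plus exactly the Obata term, which proves Theorem 1.1.
4. In §6 the Obata identity, taken relative to a nearby Einstein metric, gives a gradient inequality and hence exponential convergence.

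Theorems 1.4 and 1.5 are proved in §7.

We close with the origin of the tools. The elliptic identity behind §3 is Obata's [Ob]; see [BVV, DGZ] for versions under a Ricci lower bound and [Mo2] for stratified spaces. Demange [Dem] and Dolbeault, Esteban and Loss [DEL] used related identities to show that Sobolev deficits decrease along specially designed, mass-preserving diffusions. What we believe to be new is that a subcritical quotient decreases along the critical Yamabe flow itself. In §4 we use the scaling argument of Bénilan and Crandall [BC] and adapt a Green function argument of Bonforte and Vázquez [BoV]. The passage from a gradient inequality to convergence is standard; compare [CCR].

## 2. Review of the singular geometry

### 2.1. Calculus on RCD spaces

We refer to [EKS, AMS] for the RCD condition. Bertrand, Ketterer, Mondello and Richard [BKMR, Theorem A] proved the following criterion. A compact stratified space with an iterated edge metric is $\mathrm{RCD}(K,N)$ if and only if its dimension is at most $N$, $\operatorname{Ric}\ge K$ on the regular set, and its cone angles in codimension two are at most $2\pi$. In that case $\Delta$ is the Friedrichs Laplacian.

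Integrals are taken over $X$ with respect to $\mathfrak m$. Unless stated otherwise, $C,c>0$ depend only on $K$, $N$, $\operatorname{diam}X$, $\|S\|_\infty$ and $\Lambda$. Recall that $\operatorname{diam}X\le\pi$ when $K=N-1$.

Let $\mathbb D$ be the domain of $\Delta$ in $L^2$, with norm $\|h\|_{\mathbb D}=\|h\|_2+\|\Delta h\|_2$. Put $\mathbb D_b=\mathbb D\cap L^\infty$, and let $\mathbb D_+\subset\mathbb D_b$ consist of the functions with positive infimum. Besides the Leibniz and chain rules, we use three facts.

**(F1)** The embedding $W^{1,2}\subset L^2$ is compact, and $\|h\|_{2N/(N-2)}\le C\|h\|_{W^{1,2}}$. The heat semigroup satisfies
$$\|P_\tau h\|_\infty\le C\tau^{-\frac N{2a}}\|h\|_a\quad(0<\tau\le1,\ a\ge1),\qquad P_1h\ge c\int h\quad(h\ge0).$$
These follow from the Gaussian bounds of [JLZ] and the Bishop–Gromov inequality.

**(F2)** [AMS, Theorem 3.1] For $h\in\mathbb D_b$,
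$$\|\nabla h\|_4^2\le C\|h\|_\infty\|h\|_{\mathbb D}.$$
If also $\Delta h\in L^\infty$, then $|\nabla h|\in L^\infty$. Thus $\mathbb D_b$ is closed under products and smooth compositions. Together with (F1), this shows that eigenfunctions are bounded and Lipschitz.

**(F3)** [AMS, Corollary 4.3] For $h,\varphi\in\mathbb D_b$ put
$$\mathcal B(h;\varphi)=\int\Big(\tfrac12\Delta\varphi\,|\nabla h|^2+\Delta h\,\langle\nabla\varphi,\nabla h\rangle+\tfrac{N-1}N\varphi(\Delta h)^2-K\varphi|\nabla h|^2\Big).$$
Then $\mathcal B(h;\varphi)\ge0$ whenever $\varphi\ge0$.

### 2.2. The flow equation

A *solution* of (1.2) on $[0,T]$ is a function
$$u\in H^1(0,T;L^2)\cap L^2(0,T;\mathbb D),\qquad u,\ u^{-1}\in L^\infty(X\times[0,T]),$$
that satisfies the equation almost everywhere. This class contains the edge Hölder solutions of [BV].

Functions $h$ in this class are continuous in $t$ with values in $W^{1,2}$. Moreover $\|\nabla h\|_2^2$ is absolutely continuous, with derivative $-2\int\partial_th\,\Delta h$. By (F2), all real powers of $u$ belong to the same class. This justifies the differentiations below, which hold for almost every $t$.

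The volume $\int u^{p+1}=1$ is preserved, and
$$r'=-2\int u^{p-1}(\partial_tu)^2 .\tag{2.1}$$
Hence $0\le r\le C$ and $\|\nabla u\|_2\le C$.

It is convenient to use $v=u^{-2/(N-2)}$, so that $g(t)=v^{-2}g$. With $s=\frac S{2(N-1)}$, put
$$J=v\Delta v-\tfrac N2|\nabla v|^2+sv^2,\qquad j=\int v^{-N}J .$$
Geometrically, $2(N-1)J=\operatorname{scal}(g(t))$. The chain rule gives
$$Lu=\tfrac{N-2}2Ju^p,\qquad r=\tfrac{N-2}2j,\qquad \partial_tv=(J-j)v,\qquad\int v^{-N}=1 .\tag{2.2}$$

## 3. Obata identities on singular spaces

Write $K=(N-1)\kappa$. For $v\in\mathbb D_+$ define the $L^2$ functions
$$J_\kappa=v\Delta v-\tfrac N2|\nabla v|^2+\tfrac{N\kappa}2v^2,\qquad Z=v\Delta v-N|\nabla v|^2 .$$
Integration by parts gives
$$\int v^{-N-1}Z=0,\qquad\int v^{1-N}Z=-2\int v^{1-N}|\nabla v|^2 .\tag{3.1}$$

**Proposition 3.1.** *For $v\in\mathbb D_+$,*
$$\int v^{-N-1}J_\kappa Z=\tfrac N{N-1}\,\mathcal B(v;v^{1-N})\ge0 .$$

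*Proof.* Put $G=|\nabla v|^2$. By the chain rule, the integrand of $\mathcal B(v;v^{1-N})$ is
$$\begin{aligned}&(N-1)v^{-N-1}\Big[\tfrac1N(v\Delta v)^2-\tfrac32G\,v\Delta v+\tfrac N2G^2-\kappa v^2G\Big]\\&\qquad=(N-1)v^{-N-1}\Big[\tfrac1N\big(v\Delta v-\tfrac N2G\big)Z-\kappa v^2G\Big].\end{aligned}\tag{3.2}$$
Now use the second identity in (3.1), and then (F3). ∎

For the rest of this section let $K=N-1$. Then
$$\mathcal B(h;1)=\tfrac{N-1}N\int\Delta h\,(\Delta h+Nh).\tag{3.3}$$
In particular $\lambda_1\ge N$. The form (3.3) vanishes exactly on the finite-dimensional space
$$\mathcal K=\mathbb R\oplus\ker(\Delta+N).$$

**Lemma 3.2.** *If $\Delta\psi=-N\psi$, then $|\nabla\psi|^2+\psi^2$ is constant, and*
$$\int\langle\nabla\psi,\nabla y\rangle\Delta y+\tfrac{N-2}2\int\psi|\nabla y|^2=0\qquad\text{for all }y\in\mathbb D_b.\tag{3.4}$$
*Consequently $J_1(k)$ is constant for every positive $k\in\mathcal K$.*

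*Proof.* For $\varphi\ge0$, (F3) and linearity in $\varphi$ give
$$0\le\mathcal B(\psi;\varphi)\le\|\varphi\|_\infty\mathcal B(\psi;1)=0 .$$
By the Cauchy–Schwarz inequality, the polarized form satisfies $\mathcal B(\psi,h;\varphi)=0$ for all $h\in\mathbb D_b$. By linearity this holds for all $\varphi\in\mathbb D_b$.

Take $h=\psi$ and use $\Delta\psi^2=2|\nabla\psi|^2-2N\psi^2$. This gives
$$\int\big(|\nabla\psi|^2+\psi^2\big)\Delta\varphi=0 .$$
Letting $\varphi$ run through the eigenfunctions proves the first claim.

Next take $h=\varphi=y$. This gives
$$0=\int\langle\nabla\psi,\nabla y\rangle\Delta y-\tfrac N2\int\psi|\nabla y|^2-(N-1)\int y\big(\psi\Delta y+\langle\nabla\psi,\nabla y\rangle\big).$$
The last integral equals $-\int\psi|\nabla y|^2$, which proves (3.4).

Finally, $J_1(a+\psi)=\frac N2(a^2-\psi^2-|\nabla\psi|^2)$. ∎

We need Obata's identity relative to each $k\in\mathcal K$. Writing $\operatorname{div}(f\nabla h)=f\Delta h+\langle\nabla f,\nabla h\rangle$, set
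$$Z_k=-\operatorname{div}\big(v^{2-N}\nabla(k/v)\big)=kv^{-N-1}Z+Nv^{-N}\langle\nabla k,\nabla v\rangle-v^{1-N}\Delta k .$$
Note that $\int Z_k=0$.

**Proposition 3.3.** *For $v\in\mathbb D_+$ and $k\in\mathcal K$,*
$$\int J_1Z_k=\tfrac N{N-1}\,\mathcal B(v;kv^{1-N}).$$
*If $k\ge0$, then*
$$\int J_1Z_k\ge\inf\big(kv^{1-N}\big)\int\Delta v\,(\Delta v+Nv).\tag{3.5}$$

*Proof.* The identity is linear in $k$, and the case $k=1$ is Proposition 3.1. So let $k=\psi$ with $\Delta\psi=-N\psi$. Put $A=\langle\nabla\psi,\nabla v\rangle$ and $G=|\nabla v|^2$. By the Leibniz rule, the integrand of $\mathcal B(v;\psi v^{1-N})$ is $\psi$ times (3.2), plus
$$R=v^{1-N}A\Delta v-(N-1)v^{-N}AG-\tfrac N2\psi v^{1-N}G .$$
Therefore the difference $\frac{N-1}N\int J_1Z_\psi-\mathcal B(v;\psi v^{1-N})$ equals
$$\tfrac{N-1}2\int\psi v^{1-N}(Z+2G)+(N-1)\int J_1\big(v^{-N}A+\psi v^{1-N}\big)-\int R .\tag{3.6}$$
Set
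$$I_1=\int v^{2-N}A,\qquad I_2=\int\psi v^{1-N}G,\qquad I_3=\int v^{1-N}A\Big(\Delta v-\frac{(N-1)G}{2v}\Big).$$
Integration by parts gives
$$\int\psi v^{2-N}\Delta v=-I_1+(N-2)I_2,\qquad N\int\psi v^{3-N}=(3-N)I_1 .$$
Hence the first term of (3.6) is $-\frac{N-1}2I_1$, and the other two add up to
$$\tfrac{N-1}2I_1+\tfrac{(N-2)^2}2I_2+(N-2)I_3 .$$
So (3.6) equals $(N-2)\big(I_3+\frac{N-2}2I_2\big)$. This vanishes by (3.4), applied to $y=Y(v)$ with $Y'(v)=v^{(1-N)/2}$.

To obtain (3.5), apply (F3) with $\varphi=kv^{1-N}-\inf(kv^{1-N})$ and use (3.3). ∎

## 4. Long-time existence of the flow

In this section $K$ and $S$ are arbitrary, subject to $L\ge0$. Existence is known in related settings [LV, CLV]. We include a proof because we need constants that are uniform in $X$.

### 4.1. Comparison and existence

**Lemma 4.1.** *Let $z_1,z_2\in H^1(0,T;L^2)\cap L^2(0,T;\mathbb D)$ take values in an interval $I$. On $I$, let $b$ be $C^1$ with $b'$ between two positive constants, and let $f(x,t,\cdot)$ be Lipschitz uniformly in $(x,t)$. If $z_1(0)\le z_2(0)$ and*
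$$\partial_tb(z_1)-\Delta z_1-f(x,t,z_1)\le\partial_tb(z_2)-\Delta z_2-f(x,t,z_2),$$
*then $z_1\le z_2$.*

*Proof.* Multiply the difference of the two sides by $\min\{1,(z_1-z_2)_+/\varepsilon\}$ and integrate. The Laplacian contributes with a favourable sign. Letting $\varepsilon\to0$ gives
$$\frac d{dt}\int\big(b(z_1)-b(z_2)\big)_+\le C\int(z_1-z_2)_+\le C'\int\big(b(z_1)-b(z_2)\big)_+ .$$
Gronwall's lemma finishes the proof. ∎

**Proposition 4.2.** *For an initial datum of size $\Lambda$, equation (1.2) has a unique solution on $[0,\infty)$. It has the following properties.*

*(a) $\partial_tu\le\big(r+\frac1{(p-1)t}\big)u$. Equivalently, $J\ge-\frac1{2t}$.*

*(b) $u\le\Lambda e^{Ct}$.*

*(c) If $u\le H$ on $[0,T]$, then $u\ge c(H)>0$ on $[0,T]$, with $c(H)$ independent of $T$.*

*Proof.* Solutions of (1.2) correspond to solutions of the unnormalized equation
$$z^{p-1}\partial_\tau z=-Lz,\qquad z(0)=u_0,\tag{4.1}$$
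through
$$u=\lambda z,\qquad\lambda=\|z\|_{p+1}^{-1}=\exp\int_0^tr,\qquad\frac{d\tau}{dt}=\lambda^{1-p}\le1 .$$
Uniqueness therefore follows from Lemma 4.1.

*Short-time existence.* Choose a smooth $b$ on $\mathbb R$, with $b'$ between positive constants, such that $b(\zeta)=\zeta^p/p$ on $[\frac1{2\Lambda},2\Lambda]$. Solve $b'(z)\partial_\tau z+Lz=0$ by Galerkin approximation in spans of eigenfunctions of $\Delta$.

Testing with the time derivative bounds the approximations in $H^1(0,1;L^2)\cap L^\infty(0,1;W^{1,2})$. By (F1), a subsequence converges in $C([0,1];L^2)$. The limit solves $\partial_\tau b(z)+Lz=0$, and so it lies in $L^2(0,1;\mathbb D)$.

Comparison with $\Lambda+C\tau$ and $\Lambda^{-1}-C\tau$ shows that $\frac1{2\Lambda}\le z\le2\Lambda$ on an interval $[0,\tau_0]$ with $\tau_0\ge c$. Thus (1.2) has a solution for $t\le\tau_0$, and $u\ge\frac1{2\Lambda}$ there.

We prove (a)–(c) on the maximal interval of existence.

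*(a).* For $a>1$, the function $a^{-1/(p-1)}z(a\tau)$ solves (4.1) with smaller initial value, so it lies below $z$. Letting $a\downarrow1$ gives $\partial_\tau z\le\frac z{(p-1)\tau}$. Since $\lambda$ is nondecreasing, $\tau\ge t\lambda^{1-p}$. Hence
$$\frac{\partial_tu}u\le r+\frac{\lambda^{1-p}}{(p-1)\tau}\le r+\frac1{(p-1)t}.$$

*(b).* Regard $r(t)$ as a given coefficient. Then $\Lambda e^{Ct}$ is a supersolution for $C=r(0)+\|V\|_\infty$.

*(c).* For $t\ge\tau_0$, part (a) gives $\Delta u\le c_1u$, with $c_1$ depending on $H$. So $\theta\mapsto e^{-c_1\theta}P_\theta u(t)$ is nonincreasing. By (F1) and $1=\int u^{p+1}\le H^p\int u$,
$$u\ge e^{-c_1}P_1u\ge c\,e^{-c_1}H^{-p}.$$

By (b), (c) and (2.1), the size of $u(t)$ stays bounded on bounded time intervals. The short-time result then extends the solution to $[0,\infty)$. ∎

### 4.2. From integral bounds to pointwise bounds

Define
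$$M(t)=\int u^{\frac{2(N+1)}{N-2}}=\int v^{-N-1}.$$
By Jensen's inequality, $M\ge1$.

**Lemma 4.3.** *For every $T$, with $C$ independent of $T$,*
$$\sup_{[0,T]}\|u\|_\infty\le C\sup_{[0,T]}M^{\frac{N-2}2}.$$

*Proof.* Put $H=\sup_{[0,T]}\|u\|_\infty\ge1$ and $\overline M=\sup_{[0,T]}M$. On $[0,2]$, use Proposition 4.2(b).

For $t\in[2,T]$, let $f=u(t-1)$ and $U=\int_{t-1}^tu\,dt'$. By Proposition 4.2(a), we have $u(t)\le CU$, and $u\le Cf$ on $[t-1,t]$. Integrating (1.2) in time gives $(1-\Delta)U\le C(1+f^p)$. Hence
$$u(t)\le C+C(1-\Delta)^{-1}f^p .$$

Choose $\theta\in(0,1]$, depending only on $N$, so that $q=p+1+\frac{2\theta}{N-2}$ satisfies $q/p<N/2$. This is possible because $(p+1)/p<N/2$. Hölder's inequality and the volume normalization give $\int f^q\le\overline M^{\,\theta}$.

Split $(1-\Delta)^{-1}=\int_0^\infty e^{-\tau}P_\tau\,d\tau$ at $\tau=\delta\le1$. By (F1),
$$\|u(t)\|_\infty\le C+C\delta H^p+C\delta^{1-\frac{Np}{2q}}\,\overline M^{\,\theta p/q}.$$
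Take $\delta=cH^{1-p}$, with $c$ so small that the middle term is at most $H/2$. Put $\gamma=p(q-p-1)/q>0$. Since $(p-1)N/2=p+1$, the last term is $CH^{1-\gamma}\overline M^{\,\gamma(N-2)/2}$. Thus
$$H\le C+\tfrac12H+CH^{1-\gamma}\,\overline M^{\,\gamma(N-2)/2},$$
and the claim follows. ∎

**Lemma 4.4.** *Suppose that $u\le H$ for all times, and let $y\in\mathbb D$ satisfy $|y|+|\Delta y|\le H$. For $t\ge2$ and $0<\delta\le1$,*
$$\|u(t)-y\|_\infty\le C(H)\Big(\delta+\delta^{-N/2}\sup_{|t'-t|\le1}\|u(t')-y\|_2\Big).$$

*Proof.* Let $U^-$ and $U^+$ be the averages of $u$ over $[t-\delta,t]$ and $[t,t+\delta]$. Proposition 4.2(a) gives
$$U^+-C\delta\le u(t)\le U^-+C\delta .$$
Integrating (1.2) gives $|\Delta U^\pm|\le C/\delta$. For $h=U^\pm-y$, we now use
$$\|h\|_\infty\le\delta^2\|\Delta h\|_\infty+\|P_{\delta^2}h\|_\infty$$
and (F1). ∎

## 5. The monotonicity formula and uniform estimates

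For general $S$, put $w=u^{\frac{N-1}{N-2}}=v^{-\frac{N-1}2}$ and
$$F=\int v^{-N-1}J=\frac{2N}{(N-1)^2}\int|\nabla w|^2+\int sw^2,\qquad Q=F\,M^{-\frac{N-1}{N+1}} .$$
In the Einstein case $s=N/2$, and this is the quotient of Theorem 1.1. Geometrically, $M$ and $2(N-1)F$ are the volume and the total scalar curvature of $g(t)$, each weighted by the conformal factor $v^{-1}$.

**Proposition 5.1.** *Along the flow, $Q$ is locally absolutely continuous, and*
$$Q'=-M^{-\frac{N-1}{N+1}}\big[(N-1)\Theta+\Phi\big],\tag{5.1}$$
*where*
$$\Theta=\int v^{-N-1}\Big(J-\frac FM\Big)^2,\qquad\Phi=\int v^{-N-1}JZ .$$

*Proof.* By (2.2) and the chain rule,
$$\partial_tw=-\tfrac{N-1}2(J-j)w,\qquad w\Delta w=-\tfrac{N-1}2v^{-N-1}\Big(v\Delta v-\tfrac{N+1}2|\nabla v|^2\Big).$$
Therefore
$$\begin{aligned}F'&=\int\Big(-\tfrac{4N}{(N-1)^2}\Delta w+2sw\Big)\partial_tw\\&=-\int v^{-N-1}(J-j)\Big[Nv\Delta v-\tfrac{N(N+1)}2|\nabla v|^2+(N-1)sv^2\Big]\\&=-\int v^{-N-1}(J-j)\big[(N-1)J+Z\big].\end{aligned}$$
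Also $M'=-(N+1)\int v^{-N-1}(J-j)$. Hence
$$F'-\frac{N-1}{N+1}\,\frac FM\,M'=-\int v^{-N-1}(J-j)\Big[(N-1)\Big(J-\frac FM\Big)+Z\Big].$$
Both $J-F/M$ and $Z$ have mean zero with respect to $v^{-N-1}\mathfrak m$, the latter by (3.1). So $j$ may be replaced by $F/M$ in the first product and by $0$ in the second. This gives (5.1). ∎

Hölder's inequality, the volume normalization and (F1) give
$$M=\int v^{-2}w^2\le\Big(\int v^{-N}\Big)^{2/N}\|w\|^2_{2N/(N-2)}\le C\|w\|^2_{W^{1,2}}.$$
Since $\int w^2\le1\le M$, we have $M\le C(F+C)$. Dividing by $M^{\frac{N-1}{N+1}}\ge1$, we obtain
$$M^{\frac2{N+1}}\le C(Q+C).\tag{5.2}$$
This is where the subcriticality of $Q$ enters.

*Proof of Theorem 1.1.* In the Einstein case $J=J_1$, so $\Phi\ge0$ by Proposition 3.1. By (5.1), $Q$ is nonincreasing, and therefore $Q(t)\le Q(0)\le C(N,\Lambda)$. Now (5.2) bounds $M$, Lemma 4.3 bounds $u$ from above, and Proposition 4.2(c) bounds $u$ from below. Since $K=N-1$ and $\operatorname{diam}X\le\pi$, all constants depend only on $N$ and $\Lambda$. ∎

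## 6. Convergence in Einstein classes

The first lemma holds for general $S$. Put $r_\infty=\lim_{t\to\infty}r(t)$.

**Lemma 6.1.** *Suppose that $u$ is bounded above and below by positive constants, and that*
$$r-r_\infty\le C\|\partial_tu\|_2^2\qquad\text{for almost every }t\ge t_1 .\tag{6.1}$$
*Then $u(t)$ converges exponentially, in $L^\infty$ and $W^{1,2}$, to a solution of $Lu_\infty=r_\infty u_\infty^p$.*

*Proof.* By (2.1) and (6.1), $r-r_\infty\le Ce^{-ct}$. Using (2.1) again,
$$\int_t^{t+1}\|\partial_tu\|_2\,dt'\le C\big(r(t)-r_\infty\big)^{1/2}.$$
So $u(t)$ converges exponentially in $L^2$. Along some sequence of times $\partial_tu\to0$ in $L^2$. Since $L$ is closed, the limit $u_\infty$ solves the stated equation.

Lemma 4.4, with $y=u_\infty$ and $\delta=e^{-c't}$ for small $c'$, gives exponential convergence in $L^\infty$. Convergence in $W^{1,2}$ follows from
$$\int(u-u_\infty)L(u-u_\infty)=r+r_\infty-2r_\infty\int uu_\infty^p .\qquad∎$$

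*Proof of Theorem 1.2.* By Theorem 1.1, $v$ is bounded above and below. Write
$$v=k+\phi,$$
where $k=k(t)$ is the $L^2$-orthogonal projection of $v$ onto $\mathcal K$. Let $\lambda_*$ be the least eigenvalue of $-\Delta$ above $N$. Then
$$\int\Delta v\,(\Delta v+Nv)\ge\Big(1-\frac N{\lambda_*}\Big)\|\Delta\phi\|_2^2\ge c\|\phi\|_{\mathbb D}^2 .\tag{6.2}$$
In this proof the constants may depend on $X$ and $u$. Since $\mathcal K$ is finite-dimensional, $k$, $|\nabla k|$, $\Delta k$ and $\phi$ are uniformly bounded in $L^\infty$. In particular, (F2) gives $\|\nabla\phi\|_4^2\le C\|\phi\|_{\mathbb D}$.

*Step 1: the flow approaches $\mathcal K$.* Combine (5.1), (6.2) and (3.5) for the constant function $1\in\mathcal K$. Since $Q\ge0$, we get
$$\int_0^\infty\|\phi\|_{\mathbb D}^2\,dt<\infty .\tag{6.3}$$
By (2.1), $\|\partial_tv\|_2^2$ is integrable as well. So $\|\phi\|_2^2$ and its derivative are both integrable, and $\|\phi(t)\|_2\to0$.

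Every limit point of $k(t)$ is thus an $L^2$ limit of functions $v(t_i)\ge c$. All norms on $\mathcal K$ are equivalent. Hence $k(t)\ge c/2$ for $t\ge t_1$, for some $t_1$.

*Step 2: the curvature controls $\phi$.* Since $k/v=1-\phi/v$,
$$\begin{aligned}Z_k&=\operatorname{div}\big(v^{-N}(k\nabla\phi-\phi\nabla k)\big)\\&=v^{-N}(k\Delta\phi-\phi\Delta k)-Nv^{-N-1}\langle\nabla k+\nabla\phi,\ k\nabla\phi-\phi\nabla k\rangle .\end{aligned}$$
It follows that $\|Z_k\|_2\le C\|\phi\|_{\mathbb D}$. For $t\ge t_1$, we use (3.5), (6.2) and $\int Z_k=0$ to get
$$c\|\phi\|_{\mathbb D}^2\le\int(J-j)Z_k\le C\|J-j\|_2\|\phi\|_{\mathbb D}.$$
By (2.2), this yields
$$\|\phi\|_{\mathbb D}\le C\|J-j\|_2\le C\|\partial_tu\|_2 .\tag{6.4}$$

*Step 3: $\phi$ controls the energy.* On $\mathbb D_+$ consider the Yamabe functional
$$\mathcal E(v)=\Big(\int v^{-N}\Big)^{\frac{2-N}N}\int v^{-N}J(v).$$
Let $j(v)$ be the mean of $J(v)$ with respect to $v^{-N}\mathfrak m$. The derivative of $\mathcal E$ in a direction $\xi\in\mathbb D_b$ is
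$$-(N-2)\Big(\int v^{-N}\Big)^{\frac{2-N}N}\int v^{-N-1}\big(J(v)-j(v)\big)\xi .$$
By Lemma 3.2, every positive element of $\mathcal K$ is a critical point. These elements form a convex set containing $1$, so $\mathcal E(k)=\mathcal E(1)=N/2$.

For $t\ge t_1$ and $0\le\theta\le1$, the functions $v_\theta=k+\theta\phi$ are uniformly bounded above and below. Expanding the quadratic expression $J$ gives
$$\|J(v_\theta)-J(k)\|_2\le C\|\phi\|_{\mathbb D}.$$
Since $J(k)$ is constant, we also have $\|J(v_\theta)-j(v_\theta)\|_2\le C\|\phi\|_{\mathbb D}$. Integrating the derivative of $\mathcal E$ along this segment, we obtain
$$\big|j(t)-\tfrac N2\big|=|\mathcal E(v)-\mathcal E(k)|\le C\|\phi\|_{\mathbb D}^2 .\tag{6.5}$$

*Step 4: conclusion.* By (6.3), (6.5) and monotonicity, $j(t)\downarrow N/2$. So $r_\infty=N(N-2)/4$. Now (6.4) and (6.5) give (6.1), and Lemma 6.1 proves convergence. Since $\phi\to0$, the limit of $v$ lies in $\mathcal K$, which is the asserted form of $u_\infty$.

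If $\lambda_1>N$, then $\mathcal K=\mathbb R$, and the volume normalization forces $u_\infty=1$. By Ketterer's rigidity theorem [Ke], $\lambda_1=N$ only if $X$ is a spherical suspension.

Finally, suppose $\lambda_1\ge N+\eta$. Then $k$ is the mean of $v$, and we may take $t_1=0$. Every constant above then depends only on $N$, $\Lambda$ and $\eta$. ∎

*Proof of Corollary 1.3.* By [BKMR], the pair $(X,\operatorname{scal}(g))$, with normalized volume measure, is Einstein in our sense with $N=n$. So Theorem 1.2 applies.

On each unit time interval, a rescaling of $u$ solves the uniformly parabolic equation (4.1) with uniform two-sided bounds. Interior estimates [LSU] bound all spatial derivatives of $u(t)$, for $t\ge1$, on compact subsets of the regular set. Interpolation then gives exponential convergence there in every $C^l$.

The limit metric is $(a+\psi)^{-2}g$. We showed in Lemma 3.2 that $\mathcal B(\psi;\varphi)=0$. For $\varphi$ supported in the regular set, the classical Bochner formula turns this into $\nabla^2\psi=-\psi g$. The transformation law for the trace-free Ricci tensor now shows that the limit is Einstein. ∎

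**Remark 6.2.** The conclusion of Theorem 1.2 fails on a singular sphere of any angle $2\pi\beta>2\pi$. The metric
$$d\vartheta^2+\cos^2\!\vartheta\,g_{\mathbb S^{n-2}}+\beta^2\sin^2\!\vartheta\,d\theta^2$$
is Einstein on its regular set. The function $(\sin\vartheta)^{1/\beta}\cos\theta$ is an eigenfunction with eigenvalue $\frac1\beta\big(\frac1\beta+n-1\big)<n$. So there are initial data arbitrarily close to $1$ with $r(0)<n(n-2)/4$. By (2.1), their flows cannot converge to a limit as in Theorem 1.2. For $\beta\ge2$, Akutagawa and Mondello [AM] showed that this conformal class contains no Yamabe minimizer.

## 7. Conformal classes that are not Einstein

Put $\sigma=s-N\kappa/2$, so that $J=J_\kappa+\sigma v^2$. The term $\Phi$ in (5.1) splits as
$$\Phi=\int v^{-N-1}J_\kappa Z+\int\sigma v^{1-N}Z,\tag{7.1}$$
and the first integral is nonnegative by Proposition 3.1.

### 7.1. Almost Einstein spaces

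*Proof of Theorem 1.4.* Here $\kappa=1$ and $|\sigma|\le\delta\le1$. Constants depend only on $N$, $\Lambda$ and $\eta$, and we decrease $\delta$ finitely many times.

*Step 1: uniform bounds.* Fix $\Lambda_1=\Lambda_1(N,\Lambda)\ge N$ with $Q(0)\le\Lambda_1$. Let $[0,T)$ be the maximal interval on which $Q<2\Lambda_1$. On this interval, (5.2), Lemma 4.3 and Proposition 4.2(c) give $C^{-1}\le v\le C$.

Applying (F2) to $v-\int v$ gives $\|Z\|_2\le C\|\Delta v\|_2$. By (7.1), (3.5) and the spectral gap,
$$\Phi\ge c\|\Delta v\|_2^2-C\delta\|\Delta v\|_2 .$$
Hence
$$Q'\le-c\|\Delta v\|_2^2+C\delta^2 .\tag{7.2}$$
Since $\int w^2\le M^{\frac{N-1}{N+1}}$, we also have $Q\le\frac N2+\delta+C\|\Delta v\|_2^2$. Thus
$$Q'\le-c\big(Q-\tfrac N2\big)+C\delta,\qquad\text{and so}\qquad Q(t)\le\tfrac N2+\Lambda_1e^{-ct}+C\delta .$$
For small $\delta$ this forces $T=\infty$.

*Step 2: the flow becomes uniformly close to $1$.* For $\sigma=0$, Theorems 1.1 and 1.2 show that the quotient of any initial datum is at least its value $N/2$ at the constant function. Changing $s$ from $N/2$ to $N/2+\sigma$ changes the quotient by at most $\delta$. So $Q\ge\frac N2-\delta$.

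For large $t$, (7.2) now gives
$$\int_t^{t+1}\|\Delta v\|_2^2\,dt'\le C\delta .$$
Moreover $\int_t^{t+1}\|\partial_tv\|_2^2\,dt'\to0$ by (2.1). The spectral gap and the volume normalization then give $\|u(t)-1\|_2\le C\delta^{1/2}$ for all large $t$. By Lemma 4.4,
$$\|u(t)-1\|_\infty\le\varepsilon:=C\delta^{\frac1{N+2}}\qquad\text{for all large }t .$$

*Step 3: the gradient inequality.* Choose $t_i\to\infty$ with $\|\partial_tu(t_i)\|_2\to0$. A subsequence of $u(t_i)$ converges in $L^2$ to a unit-volume solution of $Lu_\infty=r_\infty u_\infty^p$ with $|u_\infty-1|\le\varepsilon$. Integrating this equation gives $r_\infty=\frac{N(N-2)}4+O(\varepsilon)$. Hence $V-pr_\infty=-N+O(\varepsilon)$.

For large $t$, put $h=u-u_\infty$. The volume constraint gives
$$\int u_\infty^ph=O(\|h\|_2^2),\qquad\int u^ph=O(\|h\|_2^2),\qquad\int h=O(\varepsilon\|h\|_2).$$
It follows that
$$r-r_\infty=\int hLh+2r_\infty\int u_\infty^ph=O\big(\|h\|^2_{W^{1,2}}\big).$$
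Testing (1.2) with $h$, we find
$$\begin{aligned}-\int u^{p-1}h\,\partial_tu&=\int hLh-r_\infty\int(u^p-u_\infty^p)h-(r-r_\infty)\int u^ph\\&\ge\|\nabla h\|_2^2-N\|h\|_2^2-C\varepsilon\|h\|_{W^{1,2}}^2\\&\ge c\|h\|_{W^{1,2}}^2 .\end{aligned}$$
The last step uses $\lambda_1\ge N+\eta$ and the smallness of $\int h$. So $\|h\|_{W^{1,2}}\le C\|\partial_tu\|_2$. This gives (6.1), and Lemma 6.1 applies. ∎

### 7.2. A universal bound on concentration

*Proof of Theorem 1.5.* We first show that $\Phi\ge-C$ for almost every $t\ge1$. By Proposition 4.2(a), $J+1\ge|J|$ at these times. Integration by parts gives
$$\int v^{-2}(J+1)+\tfrac{N-2}2\int v^{-2}|\nabla v|^2=\int s+\int v^{-2}\le C .$$
Both terms on the left are nonnegative, so each is bounded. By (2.1), we also have
$$\int v^{-N}(J+1)=j+1\le C,\qquad\int v^{-N}|\nabla v|^2\le C .$$
Since $N\ge3$, we have $v^{1-N}\le v^{-N}+v^{-2}$ and $\int v^{3-N}\le1$. As $Z=J-\frac N2|\nabla v|^2-sv^2$, these bounds give $\int v^{1-N}|Z|\le C$. The claim follows from (7.1).

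By (5.1), there is therefore a constant $C_1$ with
$$Q'\le M^{-\frac{N-1}{N+1}}(C_1-\Theta)\qquad\text{for almost every }t\ge1 .$$
If $\Theta\ge C_1$, then $Q'\le0$. Otherwise the Cauchy–Schwarz inequality gives
$$\Big|j-\frac FM\Big|=\Big|\int v^{-N}\Big(J-\frac FM\Big)\Big|\le\Theta^{1/2}\Big(\int v^{1-N}\Big)^{1/2}\le C .$$
In that case $Q=\frac FM\,M^{\frac2{N+1}}\le CM^{\frac2{N+1}}$.

In both cases, $Q'\le CQ^{-\frac{N-1}2}$ wherever $Q\ge1$. On $[0,1]$ we have $Q\le C$, by Proposition 4.2(b) and (2.1). Integrating, we obtain
$$Q(t)\le C(1+t)^{\frac2{N+1}} .$$
By (5.2), $M(t)\le C(1+t)$, and Lemma 4.3 completes the proof. ∎
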